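# The winding law of planar fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of the winding angle of planar fractional Brownian motion for every Hurst index $H$. For $H>1/2$ the angle is, almost surely and up to a small error, a Brownian motion in the time $\log t$. This solves the problem left open by Baudoin and Nualart. For $H<1/2$ the path hits points, so we consider its $n$-step polygon. Its winding is of order $n^{1/2-H}$ and converges to a Brownian motion time-changed by local time, jointly for any finite number of points. In the critical window $H-\frac12\sim a/\log t$ we find explicit laws that contain those of Spitzer and Bélisle. The main tool is an explicit martingale that approximates the winding within a logarithmic error for every $H$.

## 1. Introduction

Let $B$ be a complex fractional Brownian motion (fBm) with independent, identically distributed coordinates, normalised by $E|B_t|^2=|t|^{2H}$. Fix $x\in\mathbb C\setminus\{0\}$ and put $X=x+B$. Let $S$ be the linear interpolation of $X$ at integer times.

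Write $\Theta_t$ for the increment of the continuous argument of $S$ on $[0,t]$, and $\theta_t$ for that of $X$. The angle $\Theta$ is defined for all $H$. The angle $\theta$ is defined for $H\ge1/2$, when points are polar [BN, Proposition 9].

### Previous results

For $H=1/2$, Spitzer [S] proved that $2\theta_t/\log t$ converges to the Cauchy law. Bélisle [Be] proved that $2\Theta_n/\log n$ converges to the law with characteristic function $1/\cosh\lambda$. Pitman and Yor [PY] treated several points. The theory rests on conformal invariance and the Markov property, which both fail for $H\ne1/2$.

Baudoin and Nualart [BN] took up the case $H>1/2$. They proved $\theta_t=o(\log t)$ and a central limit theorem for a quadratic functional that resembles $\theta_t$, and left the asymptotics of $\theta_t$ open. Davydov [D] proved that the windings are unbounded.

Le Doussal, Etzioni and Horovitz [LEH] derived a variance formula for smooth Gaussian processes. From it they predicted a variance of order $\log t$ for $H>1/2$, and a power law for regularised fBm with $H<1/2$. They left the distributions and the case of several points open.

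Central limit theorems for windings of stationary Gaussian processes are due to Buckley and Feldheim [BF], for differentiable processes, and to Azaïs, Dalmao and León [ADL], when one coordinate is differentiable. Neither applies to fBm or to its Lamperti transform. To my knowledge, no limit law for $\theta_t$ or $\Theta_n$ has been proved for any $H\neq1/2$.

### Results

Throughout, $\beta$ is a standard real Brownian motion.

**Theorem 1.** *Let $H>1/2$, and set*
$$\varrho(s)=\cosh (Hs)-\tfrac12|2\sinh(s/2)|^{2H},\qquad \sigma_H^2=\int_{\mathbb R}\frac{\varrho'(s)^2}{1-\varrho(s)^2}\,ds\in(0,\infty).$$
*For every $\varepsilon>0$, one can construct $B$ and $\beta$ on one probability space so that*
$$\theta_t=\sigma_H\,\beta(\log t)+o\big((\log t)^\varepsilon\big)\quad\text{a.s. as }t\to\infty .$$
*In particular $\theta_t/\sqrt{\log t}\Rightarrow N(0,\sigma_H^2)$, and the functional central limit theorem and the law of the iterated logarithm hold. Moreover, $\Theta_n-\theta_n$ is a.s. eventually constant.*

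The constant $\sigma_H^2$ is the one given by the formula of [LEH].

For $H<1/2$, $B$ has a jointly continuous local time (occupation density) $L_t(z)$ [P]. For $z\neq0$, let $\Xi^n_t(z)$ be $n^{H-1/2}$ times the winding angle about $z$, during $[0,t]$, of the polygon through the points $B_{j/n}$.

**Theorem 2.** *Let $H<1/2$. There is a continuous function $\Gamma$ on $\mathbb C\cup\{\infty\}$, given by (3.1), with $\Gamma(0)>0$, $\Gamma(\infty)=0$, and the following property. Take finitely many sequences $z^n_\alpha\neq0$ such that*
$$z_\alpha^n\to z_\alpha\in\mathbb C,\qquad n^H(z^n_\alpha-z^n_{\alpha'})\to d_{\alpha\alpha'}\in\mathbb C\cup\{\infty\}.$$
*Then $(B,(\Xi^n(z^n_\alpha))_\alpha)$ converges in law, locally uniformly in time, to $(B,(\Xi_\alpha)_\alpha)$. Given $B$, the processes $\Xi_\alpha$ are jointly centred Gaussian, with*
$$E[\Xi_\alpha(s)\,\Xi_{\alpha'}(t)\mid B]=\Gamma(d_{\alpha\alpha'})\,L_{s\wedge t}(z_\alpha).$$
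*In particular, with $\beta$ independent of $B$,*
$$\big(n^{H-1/2}\,\Theta_{nt}\big)_{t\ge0}\Rightarrow\big(\sqrt{\Gamma(0)}\;\beta(L_t(0))\big)_{t\ge0}.$$

The last theorem describes the transition at $H=1/2$. For $a,\lambda\in\mathbb R$ put $\mu=\sqrt{a^2+\lambda^2}$ and
$$f_{a,\lambda}(y)=e^{-ay}\Big(\cosh\mu y+\frac a\mu\sinh\mu y\Big),\qquad f_{0,0}=1 .$$

**Theorem 3.** *(a) Let $H=H_n$ and $x=x_n\ne0$ satisfy $(H_n-\frac12)\log n\to a\in\mathbb R$ and $2\log(1\vee|x_n|)/\log n\to b\in[0,1)$. Then*
$$E\exp\Big(\frac{2i\lambda\Theta_n}{\log n}\Big)\to\frac{f_{a,\lambda}(b)}{f_{a,\lambda}(1)} .$$

*(b) Let $x\neq0$ be fixed, and let $H=H_t\ge\frac12$ satisfy $(H_t-\frac12)\log t\to a\in[0,\infty)$. Then*
$$E\exp\Big(\frac{2i\lambda\theta_t}{\log t}\Big)\to \exp\big(a-\sqrt{a^2+\lambda^2}\big).$$

At $a=b=0$ these are the laws of Bélisle and Spitzer. The law in (b) is normal inverse Gaussian. After rescaling, it tends to a Gaussian law as $a\to\infty$.

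### Method

The derivative of the winding with respect to the driving noise is concentrated on the passages of the path through the origin, apart from an endpoint term. Its conditional expectation can be computed exactly. This gives a martingale that replaces the skew-product decomposition of Brownian motion (Section 2), and from it we prove Theorems 2 and 3 (Sections 3 and 4). Theorem 1 is proved separately in Section 5.

Martingale approximation goes back to Gordin [G]. The use of the Clark–Ocone formula to obtain mixed Gaussian limits follows [HN, JNNP].

## 2. A martingale that approximates the winding

In this section $H\in(0,1)$ is arbitrary and $\eta=|H-\frac12|$. Constants $c,C,C_p$ do not depend on $x$, and are uniform for $H$ in compact subsets of $(0,1)$.

### Notation and Gaussian identities

Let $W$ be a two-sided complex Brownian motion with $E|W_t|^2=|t|$. Let $\mathcal F_u$ be generated by its increments before time $u$. We use the Mandelbrot–Van Ness representation
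$$B_t=\int_{\mathbb R}\big(k(t-s)-k(-s)\big)\,dW_s,\qquad k(\tau)=c_H\tau^{H-1/2}\mathbf 1_{\tau>0}.$$
The constant $c_H>0$ is continuous in $H$, and $c_{1/2}=1$. Centred linear functionals of $W$ with real kernels are circular Gaussian with real covariances. The variance of a complex variable $Z$ means $E|Z-EZ|^2$.

For $s>0$ put
$$\varphi_s(z)=\frac{e^{-|z|^2/s}}{\pi s},\qquad g_s(z)=\frac{1-e^{-|z|^2/s}}{\bar z}.$$
Then $g_s=\varphi_s*(1/\bar z)$, $\ |g_s|\le s^{-1/2}$, and $\dot g_s(z):=\partial_sg_s(z)=-\pi z\varphi_s(z)/s$.

Let $K(\cdot,s)$ be the linear interpolation of $l\mapsto k(l-s)$, $l\in\mathbb Z$. Fix $u\ge0$ and put $j=\lfloor u\rfloor$. For $r>j$ set
$$\tau=r-u,\qquad K_r=K(r,u),\qquad Y_r=E[S_r|\mathcal F_u],\qquad v_r=\operatorname{Var}(S_r|\mathcal F_u)=\int_u^\infty K(r,s)^2ds .$$
For $r>u$ also set
$$\hat X_r=E[X_r|\mathcal F_u],\qquad w_r=\operatorname{Var}(X_r|\mathcal F_u)=\frac{c_H^2\tau^{2H}}{2H}.$$
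Primes denote derivatives in $r$. We often omit the subscript $r$.

For $r\ge j+2$ we have
$$K=k(\tau)(1+O(\tau^{-1})),\quad |K'|\le C\tau^{H-3/2},\quad v\asymp\tau^{2H},\quad|v-w|\le C\tau^H,\quad\|Y'\|_p\le C_p\eta\tau^{H-1}.\tag{2.1}$$
The first two bounds are elementary. For the third, $v=w$ at integers, and $w_l/2\le v\le w_{l+1}$ on $[l,l+1]$ because $k\ge0$. The fourth follows from $|\sqrt v-\sqrt w|\le\|S_r-X_r\|_2\le1$. For the last, $Y'$ on $(l,l+1)$ is the average over that interval of
$$\hat X_r'=\int_{-\infty}^uk'(r-s)\,dW_s .\tag{2.2}$$

The pair $(S_r-Y_r,\,S_r'-Y_r')$ is independent of $\mathcal F_u$. Its second entry is $\frac{v'}{2v}(S_r-Y_r)$ plus an independent centred variable. Gaussian integration therefore gives, for $\varepsilon>0$,
$$E[\varphi_\varepsilon(S_r)S_r'|\mathcal F_u]=\varphi_{v+\varepsilon}(Y)\Big(Y'-\frac{v'\,Y}{2(v+\varepsilon)}\Big),\qquad E[g_\varepsilon(S_r)|\mathcal F_u]=g_{v+\varepsilon}(Y).\tag{2.3}$$
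It also gives $E[S'_r/S_r|\mathcal F_u]=Y'\overline{g_v(Y)}+\frac{v'}{2v}e^{-|Y|^2/v}$. The last term is real, so
$$\big|E[\operatorname{Im}(S_r'/S_r)\mid\mathcal F_u]\big|\le|Y'|/\sqrt v.\tag{2.4}$$

### The martingale

Define
$$I_r=2\pi K\varphi_v(Y)\Big(Y'-\frac{v'}{2v}Y\Big)=2\pi K\varphi_v(Y)Y'+Kv'\dot g_v(Y).$$
Let $\tilde I_r$ be the same expression with $w$ in place of $v$. The derivative $v'$ oscillates on each unit interval, and the next lemma removes this oscillation.

**Lemma 4.** *Put $\mathcal E_r=\tau^{-3/2}(1+\tau^{1-H}|Y'|)\exp(-c|Y|^2\tau^{-2H})$, with $c>0$ small. For $r\ge j+2$ and integers $l\ge j+2$,*
$$|\tilde I_r|\le C\mathcal E_r,\qquad\Big|\int_l^{l+1}(I_r-\tilde I_r)\,dr\Big|\le C\int_l^{l+1}\tau^{-H}\mathcal E_r\,dr .$$

*Proof.* We have
$$|\dot g_s(z)|\le Cs^{-3/2}e^{-|z|^2/2s},\qquad|\partial_s\varphi_s(z)|+|\nabla\dot g_s(z)|\le Cs^{-2}e^{-|z|^2/2s}.$$
With (2.1), this gives the first claim. Put $h_r=(g_v-g_w)(Y)$, which vanishes at integers. Then
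$$I-\tilde I=(Kh)'-K'h+2\pi K(\varphi_v-\varphi_w)(Y)Y'-K\,\nabla(g_v-g_w)(Y)\cdot Y'.$$
The first term integrates to zero. Since $|v-w|\le C\tau^H$, the mean value theorem bounds each of the others by $C\tau^{-H}\mathcal E_r$. ∎

Since $\|\mathcal E_r\|_p\le C_p\tau^{-3/2}$, we may define, with $N$ running through the integers,
$$\Psi_u=\lim_{N\to\infty}\int_j^NI_r\,dr,\qquad\text{and then}\quad\Big\|\Psi_u-\int_j^NI_r\,dr\Big\|_p\le \frac{C_p}{\sqrt{N-u}}\quad(N\ge j+2).\tag{2.5}$$
For $H=1/2$, $\Psi_u$ plays the role of $-1/\bar X_u$ in the formula $d\theta=\operatorname{Im}(dX/X)$.

**Proposition 5.** *The process $M_t=\int_0^t\operatorname{Im}(\Psi_u\,d\overline W_u)$ is a square-integrable martingale with $d\langle M\rangle_u=\frac12|\Psi_u|^2du$. For all integers $m\ge1$ and all $p\geq 2$,*
$$\|\Theta_m-M_m\|_p\le C_p(1+\eta\log m).$$

*Proof.* Let $N=2m+2$. The one-form $\omega_\varepsilon=(1-e^{-|z|^2/\varepsilon})\operatorname{Im}(dz/z)$ is smooth, and $d\omega_\varepsilon$ is $2\pi\varphi_\varepsilon$ times the area form. Its integral $F_\varepsilon$ along $S|_{[0,N]}$ is a smooth function of $X_1,\dots,X_N$ with polynomially bounded gradient. Also $|F_\varepsilon|\le\pi N$, and $F_\varepsilon\to\Theta_N$ a.s. as $\varepsilon\to0$.

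Adding $\zeta\in\mathbb C$ to the noise at time $u>0$ moves $S_r$ by $\zeta K_r$. By Stokes' formula, the first variation of $F_\varepsilon$ is $\operatorname{Im}(\mathcal D_u\bar\zeta)$, where
$$\mathcal D_u=2\pi\int_j^NK_r\varphi_\varepsilon(S_r)S_r'\,dr-K_Ng_\varepsilon(S_N).$$
The Clark–Ocone formula [N] gives
$$F_\varepsilon=E[F_\varepsilon|\mathcal F_0]+\int_0^N\operatorname{Im}\big(E[\mathcal D_u|\mathcal F_u]\,d\overline W_u\big).$$
By (2.3), $E[\mathcal D_u|\mathcal F_u]$ converges a.s. as $\varepsilon\to0$ to
$$\Psi_u^N=\int_j^NI_r\,dr-K_Ng_{v_N}(Y_N).$$
Dominated convergence applies here because $v_r$ vanishes only at $r=j$, where $Y_j=X_j\neq0$. By the Itô isometry the convergence also holds in $L^2(du\otimes P)$. Hence
$$E[\Theta_N|\mathcal F_m]-E[\Theta_N|\mathcal F_0]=\int_0^m\operatorname{Im}(\Psi^N_u\,d\overline W_u).\tag{2.6}$$

By (2.1) and (2.5), $\|\Psi_u-\Psi^N_u\|_p\le C_p(N-u)^{-1/2}$ for $u\le m$. So $M$ is square-integrable. By Burkholder's inequality, $M_m$ differs from (2.6) by at most $C_p$ in $L^p$.

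Finally let $u\in\{0,m\}$. Each edge of the polygon turns by at most $\pi$ about the origin, so (2.4) and (2.1) give
$$\|E[\Theta_N-\Theta_u|\mathcal F_u]\|_p\le2\pi+C_p\eta\int_2^N\frac{d\tau}\tau .$$
Combining these bounds proves the claim. ∎

### Square integrability in space

For $j\ge1$ write $\mathbf E_j=j^{2H}E$. For $j=0$ write $\mathbf E_0=\int_{\mathbb C}dx\,E$, where we integrate over the starting point. Let $\Psi_u^{\rm near}=\int_j^{j+2}I_r\,dr$.

**Lemma 6.** *For all $j\ge0$, $\ \int_j^{j+1}\mathbf E_j|\Psi_u^{\rm near}|^2du\le C$. If $H<1/2$, then also $\int_j^{j+1}\mathbf E_j|\Psi_u|^2du\le C(H)$.*

*Proof.* Put $G=(1\vee\tau)^{1-H}Y_r'$. This centred Gaussian variable has bounded variance and does not depend on $x$. We claim that
$$\mathbf E_j\big[(1+|G|)^2e^{-|Y_r|^2/s}\big]\le Cs\qquad(s>0)\tag{2.7}$$
if $j=0$, or if $j\geq1$ and $r\le4j$.

For $j=0$, integrate in $x$. For $j\ge1$, we have $\sigma^2:=\operatorname{Var}Y_r\ge\int_0^{j/2}K(r,s)^2ds\ge cj^{2H}$. Regressing $G$ on $Y_r$ bounds the ordinary expectation by
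$$C\int(1+|y-x|/\sigma)^2\varphi_{\sigma^2}(y-x)e^{-|y|^2/s}\,dy\le Cs/\sigma^2 .$$
This proves (2.7).

Since $|(\sqrt v)'|\le\|S'-Y'\|_2\le1$, we have $|I_r|\le CKv^{-1}(1+|Y'|)e^{-|Y|^2/2v}$. Thus, for $r\le j+2$,
$$\mathbf E_j|I_r|\le CK,\qquad(\mathbf E_j|I_r|^2)^{1/2}\le CK/\sqrt v.\tag{2.8}$$
Put $\varepsilon=j+1-u$.

*First edge.* For $r=j+\lambda$ with $0<\lambda<1$, we have $K=\lambda k(\varepsilon)$ and $v=\lambda^2w_{j+1}$. Hence $I_r=2\sqrt{2H/\varepsilon}\,e^{-|U|^2}U'$, where
$$U=Y/\sqrt v=(X_j/\lambda+Y')/\sqrt{w_{j+1}}.$$
The point $U$ moves monotonically along a line, so $\int_j^{j+1}|I_r|\,dr\le C\varepsilon^{-1/2}$. Combining this with the first bound in (2.8),
$$\mathbf E_j\Big(\int_j^{j+1}|I_r|\,dr\Big)^2\le C\varepsilon^{H-1}.$$

*Second edge.* For $r=j+1+\lambda$ we have $K\le C(\varepsilon^{H-1/2}+\lambda)$ and $v\ge(1-\lambda)^2w_{j+1}+\lambda^2w_{j+2}\ge c(\varepsilon^H+\lambda)^2$. By (2.8) and Minkowski's inequality,
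$$\mathbf E_j\Big(\int_{j+1}^{j+2}|I_r|\,dr\Big)^2\le C\big(1+\varepsilon^{2H-1}\log^2(2/\varepsilon)\big).$$
Both bounds are integrable over $\varepsilon\in(0,1)$. This proves the first claim.

*Remaining edges.* For $r\geq j+2$ we have $(\mathbf E_j\mathcal E_r^2)^{1/2}\le C\tau^{H-3/2}$. This follows from (2.7) when it applies. Otherwise $\tau\ge j$, and it follows from $\|\mathcal E_r\|_2\le C\tau^{-3/2}$. The bound is integrable when $H<1/2$, so Lemma 4 and Minkowski's inequality finish the proof. ∎

## 3. The case $H<1/2$: proof of Theorem 2

In this section constants may depend on $H$. Write $\Psi_u(x,W)$ to show the dependence on the starting point and the noise. Let $\vartheta_jW=W_{j+\cdot}-W_j$. By construction,
$$\Psi_{j+u}(x,W)=\Psi_u(x+B_j,\vartheta_jW).$$
Define
$$G_d(x,W)=\frac12\operatorname{Re}\int_0^1\Psi_u(x,W)\overline{\Psi_u(x+d,W)}\,du,\qquad\Gamma(d)=\int_{\mathbb C}E\,G_d(x,W)\,dx,\tag{3.1}$$
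and $G_\infty=0$. By Lemma 6, $\Psi$ is square-integrable for $du\otimes dx\otimes P$ on $u\in[0,1]$. Hence $d\mapsto G_d$ is continuous from $\mathbb C\cup\{\infty\}$ to $L^1(dx\otimes P)$.

### Step 1: $\Gamma(0)>0$

Fix $u\in(0,1)$ and let $s(r)=\operatorname{Var}S_r$. Formula (2.3) also holds for the trivial $\sigma$-field, with $(Y,v)$ replaced by $(x,s(r))$. The tower property then gives $EI_r=K_r\frac d{dr}g_{s(r)}(x)$. Integrating by parts,
$$E\Psi_u=-\int_0^\infty K_r'\,g_{s(r)}(x)\,dr .$$
For $r\ge1$ we have $|g_{s(r)}(x)|\le|x|/s(r)\le C|x|$. So this range contributes $O(|x|)$, with a constant depending on $u$.

For $r<1$ we have $s(r)=r^2$ and $K'=k(1-u)$. If $|x|\le1$, this range contributes a term of modulus
$$\frac{k(1-u)}{|x|}\int_0^1(1-e^{-|x|^2/r^2})\,dr\ge(1-e^{-1})\,k(1-u).$$
Thus $E\Psi_u\ne0$ for all small $x$, and $\Gamma(0)>0$.

### Step 2: a law of large numbers

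Let $W^n_s=\sqrt n\,W_{s/n}$. This noise drives the fBm $r\mapsto n^HB_{r/n}$. For a function $G(x,W)$ put
$$A^n_t[G](z)=n^{2H-1}\sum_{0\le j<nt}G\big(n^H(B_{j/n}-z),\vartheta_jW^n\big).$$

**Lemma 7.** *If $G\in L^1(dx\otimes P)$ has integral $\langle G\rangle$, then for every $t$ and every disc $D$,*
$$\int_DE\big|A_t^n[G](z)-\langle G\rangle L_t(z)\big|\,dz\to0 .$$

*Proof.* Each term of $A^n_t[G]$ has $L^1(dz\otimes P)$ norm $\|G\|_1/n$, and $\int L_t(z)\,dz=t$. By density we may assume that $G=\chi(x)F(W)$, where $\chi\in C_c^\infty$ and $F$ is a bounded function of $W|_{[-m,m]}$. With $\hat\chi(\xi)=\int e^{-i\xi\cdot x}\chi(x)\,dx$,
$$\int e^{i\xi\cdot z}A^n_t[G](z)\,dz=\hat\chi(n^{-H}\xi)\,T_n(\xi),\qquad T_n(\xi)=\frac1n\sum_{j<nt}e^{i\xi\cdot B_{j/n}}F_j,$$
where $F_j=F(\vartheta_jW^n)$.

The $F_j$ are bounded, identically distributed and $2m$-dependent. Split $[0,t]$ into short intervals, on which $B$ is nearly constant, and apply the law of large numbers on each. This gives, for every fixed $\xi$,
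$$T_n(\xi)\to EF\int_0^te^{i\xi\cdot B_s}ds=EF\int e^{i\xi\cdot z}L_t(z)\,dz\quad\text{in }L^2(P).$$

To control large $\xi$, let $l\ge4m$ and condition on the increments of $W^n$ outside $[j+l/4,\,j+3l/4]$. This fixes $F_j$ and $F_{j+l}$, and leaves $B_{(j+l)/n}-B_{j/n}$ with variance at least $c(l/n)^{2H}$. Hence
$$E|T_n(\xi)|^2\le\frac Cn+\frac Cn\sum_{l\ge1}e^{-c|\xi|^2(l/n)^{2H}}\le C\big(n^{-1}+|\xi|^{-1/H}\big).$$
It follows that
$$\int_{|\xi|>R}|\hat\chi(n^{-H}\xi)|^2\,E|T_n(\xi)|^2\,d\xi\le C\big(n^{2H-1}+R^{2-1/H}\big).$$
Both exponents are negative. Bounded convergence on $|\xi|\le R$ and Plancherel's theorem now give $A_t^n[G]\to\langle G\rangle L_t$ in $L^2(dz\otimes P)$. ∎

### Step 3: almost every translate of the points

Let $M^n_t(z)$ be $n^{H-1/2}M_{nt}$, computed with starting point $-n^Hz$ and noise $W^n$. It is an $(\mathcal F_t)$-martingale. Fix $T$. Proposition 5 with large $p$ and a union bound give
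$$\sup_{t\le T}\big|\Xi^n_t(z)-M^n_{\lfloor nt\rfloor/n}(z)\big|\to0\quad\text{in probability, uniformly in }z\ne0.\tag{3.2}$$

We use the following case of Jacod's theorem [J, Theorem 2-1]. Let $\mathbf M^n$ be continuous, vector-valued, square-integrable $(\mathcal F_t)$-martingales starting at $0$. Suppose that for each $t$, in probability, $\langle\mathbf M^n,\mathbf M^n\rangle_t\to\mathbf C_t$ with $\mathbf C$ continuous, and $\langle\mathbf M^n,W\rangle_t\to0$. Then $\mathbf M^n$ converges stably to a process which, given $W$, is a continuous Gaussian martingale with covariance $\mathbf C$. (The condition in [J] on martingales orthogonal to $W$ is void in this filtration.)

We check the two conditions for the points $z^n_\alpha+\zeta$, where $|\zeta|\le1$.

Up to an incomplete last term, whose $L^1(d\zeta\otimes P)$ norm is $O(1/n)$,
$$\big\langle M^n(z^n_\alpha+\zeta),M^n(z^n_{\alpha'}+\zeta)\big\rangle_t=A^n_t\big[G_{n^H(z^n_\alpha-z^n_{\alpha'})}\big](z_\alpha^n+\zeta).$$
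By Lemma 7 and the continuity of $G_d$ and $L$, this converges to $\Gamma(d_{\alpha\alpha'})L_t(z_\alpha+\zeta)$ in $d\zeta\otimes P$-measure.

Next, $|\langle M^n(z),W\rangle_t|\le A^n_t[n^{-H}G_*](z)$, where $G_*=\int_0^1|\Psi_u|\,du\in L^2(dx\otimes P)$. Fix $\delta>0$. The terms with $G_*\le\delta n^{-H}$ contribute at most $\delta(t+1)$. The function $n^{-H}G_*\mathbf 1_{G_*>\delta n^{-H}}$ is dominated by $G_*^2/\delta$, so it tends to $0$ in $L^1$. Hence this bracket tends to $0$ in measure.

So every subsequence has a further subsequence along which both conditions hold for almost every $\zeta$ and all rational $t$. They extend to all $t$ by monotonicity and the Kunita–Watanabe inequality. By (3.2), along this subsequence the theorem holds for the points $z^n_\alpha+\zeta$, for almost every $\zeta$.

### Step 4: removing the translation

Fix $\delta\in(0,T)$, and let $\Pi_\delta$ send a path $\gamma$ to $t\mapsto\gamma_{t\vee\delta}-\gamma_\delta$. Choose $h\in C_c^\infty(0,\infty)$ equal to $1$ on $[\delta/2,T+1]$, and put $\tilde B=B-\zeta h$. Such a function lies in the Cameron–Martin space of fBm. So the laws of $\tilde B$ and $B$ are within $C(h)|\zeta|$ in total variation.

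For large $n$,
$$\Pi_\delta\Xi^n(z;\tilde B)=\Pi_\delta\Xi^n(z+\zeta;B),\qquad\Pi_\delta L(z;\tilde B)=\Pi_\delta L(z+\zeta;B)\quad\text{on }[0,T].$$
By Step 3, for almost every $\zeta$ the theorem holds for $\tilde B$ at the original points, after applying $\Pi_\delta$. Replacing $\tilde B$ by $B$ changes both the approximating laws and the limit law by at most $C(h)|\zeta|$ in total variation. Letting $\zeta\to0$ proves the theorem for $B$, after applying $\Pi_\delta$.

Finally, Doob's inequality and Lemma 6 give, uniformly in $z\neq0$,
$$E\sup_{t\le\delta}|M^n_t(z)|^2\le Cn^{2H-1}\Big(1+\sum_{1\le j\le n\delta}j^{-2H}\Big)\le C\big(n^{2H-1}+\delta^{1-2H}\big).$$
For the first unit interval we used $EM_1^2\le C$, from Proposition 5. In view of (3.2), we may let $\delta\to0$.

The last assertion of Theorem 2 is the case $z^n=-n^{-H}x$, by scaling. ∎

## 4. The critical window: proof of Theorem 3

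Assume the hypotheses of (a). Put $\Lambda=\frac12\log n$ and $N=n^2$. Then $\Lambda(2H-1)\to a$. In particular $\eta\le C/\Lambda$, and $\tau^{2H}\asymp\tau$ for $1\le\tau\le N$. Define
$$R_u=1\vee|X_u|,\qquad y_u=\frac{\log R_u}\Lambda,\qquad V_u=R_u^{-1/(2H)}\frac{X_u}{|X_u|},\qquad q(y)=\int_y^2e^{-2as}\,ds .$$
In probability, $y_0\to b$, $y_1\to b$ and $y_n\to1$.

In place of the radial part of $X$ we use the continuous nonnegative supermartingale
$$Q_u=\frac\pi2E\Big[\int_u^N\varphi_1(X_r)\,dr\,\Big|\,\mathcal F_u\Big]=\frac12\int_u^N\frac{e^{-|\hat X_r|^2/(1+w_r)}}{1+w_r}\,dr .$$
The Clark–Ocone formula gives
$$dQ_u=\operatorname{Re}(\Phi_u\,d\overline W_u)-\frac\pi2\varphi_1(X_u)\,du,\qquad\Phi_u=-\int_u^Nk(\tau)\frac{\hat X_r\,e^{-|\hat X_r|^2/(1+w_r)}}{(1+w_r)^2}\,dr .$$

**Lemma 8.** *As $n\to\infty$,*
$$\sup_{0\le u\le n}|Q_u/\Lambda-q(y_u)|=o_P(1),\qquad\int_1^n|V_u|^2du=O_P(\Lambda^2),$$
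$$\int_1^n\big(|\Psi_u+V_u|^2+|\Phi_u-q'(y_u)V_u|^2\big)\,du=o_P(\Lambda^2).$$

*Proof.* Let $\Omega_n$ be the event that $\sup_{u\le n}|X_u|\le\Lambda\sqrt n$ and
$$|W_u-W_s|^2\le C_0(u-s)\big(\Lambda+|\log(u-s)|\big)\quad\text{for all }u\in[0,n],\ s<u.$$
For large $C_0$ we have $P(\Omega_n)\to1$. For the first condition this follows by scaling. For the second, cover $[0,n]$ at each scale $2^l$, $l\in\mathbb Z$, by $O(1+n2^{-l})$ intervals. The bound at that scale fails on a given interval with probability at most $Ce^{-cC_0(\Lambda+|l|)}$.

Integration by parts in (2.2) gives $\hat X_r'=\int_{-\infty}^uk''(r-s)(W_s-W_u)\,ds$. Hence $|\hat X'_r|\le C\eta\tau^{H-1}(\Lambda+|\log\tau|)^{1/2}$ on $\Omega_n$. It follows that, for $r\le N$,
$$|\hat X_r-X_u|\le C\Lambda^{-1/2}(1+\tau)^H,\qquad|\hat X'_r|\le C\Lambda^{-1/2}\tau^{H-1}\ \text{ if }\tau\ge1.\tag{4.1}$$
The same bounds hold for $Y$ on $[j+2,N]$. The next three estimates hold on $\Omega_n$ for almost every $u\le n$, uniformly. Write $R=R_u$.

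*Estimate of $Q$.* By (4.1), the integrand is at most $C(1+\tau)^{-1}\exp(-cR^2(1+\tau)^{-2H})$. So the range $\tau\le\Lambda R^{1/H}$ contributes $O(\log\Lambda)$. On the remaining range the integrand is $(1+o(1))\tau^{-2H}$. Substituting $\tau=e^{2\Lambda s}$ gives $Q_u/\Lambda=q(y_u)+o(1)$. By continuity this holds for every $u\le n$.

*Estimate of $\Psi$.* By (4.1), $\mathcal E_r\le C\tau^{-3/2}\exp(-cR^2\tau^{-2H})$. Lemma 4 then gives
$$\Big|\int_{j+2}^NI_r\,dr\Big|\le C|V_u|,\qquad\Big|\int_{j+2}^N(I_r-\tilde I_r)\,dr\Big|\le C|V_u|/R .$$
Suppose $R>\Lambda$ and substitute $\tau=R^{1/H}s$. The range of $s$ exhausts $(0,\infty)$ as $n\to\infty$. By (2.1) and (4.1), $R^{1/H}\tilde I_r/V_u\to-s^{-2}e^{-1/s}$ locally uniformly in $s$. This ratio is bounded by $Cs^{-3/2}\exp(-cs^{-2H})$. Since $\int_0^\infty s^{-2}e^{-1/s}ds=1$, we get
$$\int_{j+2}^NI_r\,dr=-(1+o(1))V_u\qquad(R>\Lambda).$$

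*Estimate of $\Phi$.* The range $\tau\le1$ contributes $O(e^{-cR^2})$. For $\tau\geq1$ the integrand is bounded by $C\tau^{-1/2-2H}\exp(-cR^2\tau^{-2H})$. Thus $|\Phi_u|\le CR^{1/H-2}|V_u|$. For $R>\Lambda$, the same substitution leads to the same limiting integral, and gives $\Phi_u=-(1+o(1))R^{1/H-2}V_u$. Finally,
$$R^{1/H-2}=e^{-2ay_u}+o(1)=-q'(y_u)+o(1).$$

It remains to integrate over $u$. The density of $X_u$ is at most $C/u$ for $1\le u\le n$. Hence, for $2\le D\le n$,
$$E\int_1^n|V_u|^2\,\mathbf 1_{R_u\le D}\,du\le C\Lambda\log D .$$
Taking $D=\Lambda\sqrt n$ gives the bound on $\int|V|^2$. Taking $D=\Lambda$ shows that the times with $R_u\le\Lambda$ contribute $o_P(\Lambda^2)$.

The two omitted parts of $\Psi$ are also negligible. By Lemma 6, $E\int_1^n|\Psi^{\rm near}_u|^2du\le C\Lambda$. By (2.5), the range $r>N$ contributes $O(n/N)$ in expectation. ∎

**Proof of (a).** The function $f=f_{a,\lambda}$ solves $f''+2af'=\lambda^2f$ with $f'(0)=0$. Choose $F\in C^2_c(\mathbb R)$ with $F\circ q=f$ on $[-1,2]$. Since $q''=-2aq'$, on this interval
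$$F''(q)\,(q')^2=\lambda^2F(q),\qquad\text{and also}\quad F'(q(0))=0.\tag{4.2}$$

Consider the bounded process $\mathcal Z_u=e^{i\lambda(M_u-M_1)/\Lambda}F(Q_u/\Lambda)$ for $1\le u\le n$. By Itô's formula, the total variation of its drift is at most
$$\frac1{4\Lambda^2}\int_1^n\Big|F''|\Phi_u|^2-\lambda^2F|\Psi_u|^2\Big|\,du+\frac{|\lambda|}{2\Lambda^2}\int_1^n\big|F'\operatorname{Im}(\Psi_u\overline\Phi_u)\big|\,du+\frac\pi{2\Lambda}\int_1^n|F'|\,\varphi_1(X_u)\,du,$$
with $F,F',F''$ evaluated at $Q_u/\Lambda$. Each term tends to $0$ in probability:

- For the first, use Lemma 8 and (4.2).
- For the second, use Lemma 8 and the fact that $q'(y_u)|V_u|^2$ is real.
- For the third, $E\int_1^n\varphi_1(X_u)\,du\le C\Lambda$. Where $|X_u|\le\Lambda$, we have $F'=o_P(1)$ uniformly, by Lemma 8 and (4.2). The other times contribute at most $Cne^{-\Lambda^2}$.

Stop $\mathcal Z$ when the total variation of its drift reaches $1$. This happens before time $n$ with probability tending to $0$, and the stopped martingale part is bounded. Hence $E\mathcal Z_n-E\mathcal Z_1\to0$. By Lemma 8, this says
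$$f(1)\,Ee^{i\lambda(M_n-M_1)/\Lambda}\to f(b).$$
We have $f(1)>0$, and $\Theta_n-(M_n-M_1)=O_P(1)$ by Proposition 5. This proves (a). ∎

**Proof of (b).** First stay in the setting of (a), with $a\ge0$. Let $\mathcal H_n=\{\min_{u\le n}|X_u|\le\Lambda\}$. Apply optional stopping to the bounded supermartingale $(Q/\Lambda)\wedge q(0)$, stopped when $|X|$ is first at most $\Lambda$, or at time $n$. Lemma 8 gives
$$P(\mathcal H_n)\,q(0)+(1-P(\mathcal H_n))\,q(1)\le q(b)+o(1).$$
As $q$ is convex and strictly decreasing, $\limsup P(\mathcal H_n)\le1-b$.

With probability at least $1-Cne^{-c\Lambda^2}$, $X$ oscillates by less than $\Lambda$ on each $[j,j+1]$ with $j<n$. On that event and outside $\mathcal H_n$, each piece of the path lies in a disc that avoids $0$, so $\theta_n=\Theta_n$. Thus
$$\limsup P(\theta_n\ne\Theta_n)\le1-b.\tag{4.3}$$

Now take the setting of (b), along any sequence $t\to\infty$. Fix $m>1$ and put $n=\lfloor t^m\rfloor$. By scaling, $\theta_t$ has the law of $\theta_n$ for the starting point $x_n=(n/t)^Hx$. Apply (a) and (4.3) with $(a,b,\lambda)$ replaced by $(ma,\,1-1/m,\,m\lambda)$. Since $f_{ma,m\lambda}(y)=f_{a,\lambda}(my)$,
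$$\limsup_{t\to\infty}\Big|Ee^{2i\lambda\theta_t/\log t}-\frac{f_{a,\lambda}(m-1)}{f_{a,\lambda}(m)}\Big|\le\frac2m .$$
As $m\to\infty$, the ratio tends to $e^{a-\mu}$. ∎

## 5. The case $H>1/2$: proof of Theorem 1

In this section constants may depend on $H$. Following [BN, LEH], we use scale invariance. The process $Z_s=e^{-Hs}B_{e^s}$ is stationary, with covariance $\varrho$. We have $0<\varrho(s)<1$ for $s\ne0$, and $\varrho,\varrho'$ decay exponentially. As $s\to0$,
$$1-\varrho(s)^2\sim|s|^{2H},\qquad|\varrho'(s)|\sim H|s|^{2H-1}.$$
Hence $0<\sigma_H^2<\infty$.

Let $\Delta(s)$ be the winding of $Z$ during $[0,s]$. It equals the winding of $B$ during $[1,e^s]$. Let $\Delta^m(s)$ be the sum of the principal arguments of the ratios of successive values of $Z$ along the partition $(2^{-m}\mathbb Z\cap[0,s])\cup\{s\}$.

### Moments

**Lemma 9.** *There is $c>0$ such that $P(\min_{[0,1]}|Z|\le\varepsilon)\le C\varepsilon^c$. For every $p$, $\sup_{[0,1]}|\Delta|\in L^p$, and $\Delta^m(1)\to\Delta(1)$ in $L^p$.*

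*Proof.* Let $p$ be an integer. Choose $\gamma\in(\frac12,H)$ with $2(p-1)(H-\gamma)<2\gamma-1$. Let $E_m$ be the event that $Z$ oscillates by at most $2^{-m\gamma}$ on each dyadic subinterval of $[0,1]$ of length $2^{-m}$. By Gaussian concentration,
$$P(E_m^c)\le C2^m\exp(-c2^{2m(H-\gamma)}).$$
A union bound over grid points gives $P(\min|Z|\le2^{-m\gamma})\le P(E_m^c)+C2^{m(1-2\gamma)}$. This proves the first claim. In particular $\Delta$ is well defined, and a.s. $\Delta^m=\Delta$ on $[0,1]$ for large $m$.

Let $J_m$ count the dyadic intervals of length $2^{-m}$ whose image under $Z$ has $0$ in its convex hull. Inserting a partition point in such an interval changes the sum of arguments by at most $2\pi$. Inserting one in any other interval changes nothing. Hence
$$|\Delta^0|\le\pi,\qquad\sup_{[0,1]}|\Delta^{m+1}-\Delta^m|\le2\pi J_m .$$

On $E_m$, $J_m$ is at most the number $J'_m$ of indices $0\le l<2^m$ with $|Z_{l2^{-m}}|\le2^{-m\gamma}$. For $0\le s<s'\le1$, the variance of $Z_{s'}$ given $\mathcal F_{e^s}$ is at least $c(s'-s)^{2H}$. Ordering the indices and conditioning successively,
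$$E(J'_m)^p\le p!\,2^{m(1-2\gamma)}\Big(1+C\sum_{l\ge1}\frac{2^{-2m\gamma}}{(l2^{-m})^{2H}}\Big)^{p-1}\le C_p2^{m(1-2\gamma+2(p-1)(H-\gamma))}.$$
Since $J_m\le2^m$ always, $\|J_m\|_p$ decays geometrically. ∎

### The variance

**Lemma 10.** *For integers $T\ge1$,*
$$E\Delta(T)^2=E\log^2|Z_T/Z_0|+\int_{-T}^T(T-|s|)\frac{\varrho'(s)^2}{1-\varrho(s)^2}\,ds .$$

*Proof.* Let $Z^m$ be the linear interpolation of $Z$ with mesh $\delta=2^{-m}$. Put $U_s=Z^m_s/\|Z^m_s\|_2$ and $\rho(s,t)=EU_s\overline U_t$. Then
$$\int_0^T\frac{U'_s}{U_s}\,ds=\log|Z_T/Z_0|+i\Delta^m(T).$$
Along a segment $[z,z']$, the integral of $|d\zeta|/|\zeta|$ is at most $C+2\log^+\big(|z-z'|^2/|\operatorname{Im}(\bar zz')|\big)$. For our Gaussian endpoints this has all moments. So $\int_0^T|U'/U|\,ds\in L^2$, and Fubini's theorem applies below.

We recall a two-point computation, which is also found in [BF]. Since $U_s'$ is orthogonal to $U_s$, for $s\neq t$ we have
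$$E[U'_s|U_s,U_t]=\frac{\partial_s\rho}{1-\rho^2}(U_t-\rho U_s),$$
and symmetrically for $U'_t$. The two regression residuals are jointly circular, so their product has mean zero. Using $E[U_t/U_s]=\rho$, we obtain $E[U'_sU'_t/(U_sU_t)]=\partial_s\rho\,\partial_t\rho/(1-\rho^2)$. Therefore
$$E\Delta^m(T)^2=E\log^2|Z_T/Z_0|-\iint_{[0,T]^2}\frac{\partial_s\rho\,\partial_t\rho}{1-\rho^2}\,ds\,dt.\tag{5.1}$$

We now let $m\to\infty$. The covariance of $Z^m$ is the bilinear interpolation of $\varrho(t-s)$. Its variance is $1+O(\delta^{2H})$, with derivative $O(\delta^{2H-1})$. So the integrand in (5.1) converges almost everywhere to $-\varrho'(t-s)^2/(1-\varrho(t-s)^2)$.

For domination, fix a large constant $A$.

- If $|t-s|>A\delta$, the same facts give $|\partial_s\rho|\le C|t-s|^{2H-1}$ and $1-\rho^2\ge c|t-s|^{2H}$.
- If $|t-s|\le A\delta$, the Cauchy–Schwarz inequality gives $|\partial_s\rho|/\sqrt{1-\rho^2}\le\|U_s'\|_2\le C\delta^{H-1}$.

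In both cases the integrand is bounded by $C(T)|t-s|^{2H-2}$, which is integrable. Dominated convergence and Lemma 9 finish the proof. ∎

### Strong approximation

We use the following case of [BLW, Corollary 2.1]. Let $D_j=G(\dots,\epsilon_{j-1},\epsilon_j)$ be centred and in $L^p$, where $p>4$ and the $\epsilon_j$ are i.i.d. Suppose that resampling $\epsilon_{-m}$ changes $D_0$ by $O(e^{-cm})$ in $L^p$. Then, on a suitable probability space,
$$\sum_{0\le j<n}D_j=\sigma\beta(n)+o(n^{1/p})\quad\text{a.s.},\qquad\sigma^2=\lim_n \frac1n\operatorname{Var}\sum_{0\le j<n}D_j .$$

Take $D_j=\Delta(j+1)-\Delta(j)$. These variables are centred, by symmetry under complex conjugation. They have all moments by Lemma 9, and $\sigma=\sigma_H$ by Lemma 10.

To check the dependence condition, use the Molchan–Golosov representation [N, Chapter 5]:
$$B_t=\int_0^t\kappa(t,s)\,d\widetilde W_s,\qquad\kappa(t,s)=c\,s^{1/2-H}\int_s^t(y-s)^{H-3/2}y^{H-1/2}\,dy,$$
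where $\widetilde W$ is a complex Brownian motion. The paths $\epsilon_j=\big(e^{-j/2}(\widetilde W_{e^js}-\widetilde W_{e^j})\big)_{1\le s\le e}$ are i.i.d. Since $\kappa$ is homogeneous of degree $H-\frac12$, $D_j$ has the required form.

Let $Z^*$ and $D_0^*$ result from resampling $\epsilon_{-m}$, with $m$ large. For $t\in[1,e]$ and $s\le\frac12$ we have $|\kappa|+|\partial_t\kappa|\le Cs^{1/2-H}$. Therefore
$$\big\|\sup\nolimits_{[0,1]}|Z-Z^*|\big\|_2\le C\varepsilon^4,\qquad\varepsilon:=e^{-m(1-H)/4}.$$
If $\min|Z|>\varepsilon$ and $\sup|Z-Z^*|\le\varepsilon^2$ on $[0,1]$, then $|Z^*/Z-1|\le\varepsilon$ there, and so $|D_0-D_0^*|\le C\varepsilon$. By Lemma 9, these conditions fail with probability $O(\varepsilon^c)$. Since $D_0\in L^{2p}$, the Cauchy–Schwarz inequality gives $\|D_0-D^*_0\|_p=O(e^{-c'm})$.

So the cited result applies. By Lemma 9 and the Borel–Cantelli lemma, the oscillations of $\Delta$ and $\beta$ on $[j,j+1]$ are $o(j^{1/p})$ a.s. Hence
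$$\Delta(s)=\sigma_H\beta(s)+o(s^{1/p})\quad\text{a.s.}$$

Finally, the first claim of Lemma 9 and the Borel–Cantelli lemma give $|B_t|\ge t^{H/2}$ for all large $t$. Thus $X_t/B_t\to1$, and $\theta_t-\Delta(\log t)$ converges a.s. Since $p$ is arbitrary, this proves the approximation of $\theta_t$.

The oscillation of $X$ on $[n,n+1]$ is a.s. $O(\sqrt{\log n})$, which is eventually smaller than $|X_n|$. So $\Theta_{n+1}-\Theta_n=\theta_{n+1}-\theta_n$ for all large $n$. ∎
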